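# Convergence of irreversible evolutions for phase-field approximations of 1D cohesive fracture energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-field energies of Conti, Focardi and Iurlano $\Gamma$-converge to a cohesive fracture energy. It has remained open whether their quasi-static evolutions, in which damage can only increase, converge to the corresponding cohesive evolution, as happens in brittle fracture. We answer this question in dimension one. Up to subsequences the evolutions converge, but to a cohesive model in which each crack remembers a whole damage profile. This memory cannot be replaced by the maximal opening: short bars dissipate strictly more than the toughness of the $\Gamma$-limit, while long bars do not. Conversely, for a class of convex softening laws we construct phase-field energies whose evolutions converge to cohesive evolutions with the prescribed law and linear unloading.

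## 1. Introduction

In cohesive fracture the lips of a crack exchange a force which fades as the opening grows; in brittle fracture this force is absent. Both theories can be formulated as a competition between bulk and surface energy [8]. Both are usually computed by replacing the crack with a thin damaged band. In the brittle case this replacement was justified in statics by Ambrosio and Tortorelli [4]. It was justified along quasi-static evolutions by Giacomini [14], under the constraint that damage increases in time at every point.

In the cohesive case the static theory is well developed. Conti, Focardi and Iurlano [11] obtained cohesive energies as $\Gamma$-limits of damage models with stiffness degradation. Their result has been extended to wide classes of scalar and vectorial energies [1, 10], and the approximations can be tuned to a prescribed law [2, 13]. In dimension one, Bonacini and Iurlano [6] proved that critical points converge as well. Sharp cohesive evolutions with a free crack path were constructed in dimension one by Bonacini, Conti and Iurlano [5]. Crismale and Friedrich [12] recently constructed them in any dimension, for laws with an activation threshold.

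The link between the regularized and the sharp evolutions has been missing. The introduction of [5] leaves open whether Giacomini's theorem has a counterpart for the energies of [11]. In [3] the treatment of irreversibility is listed as an open problem, and the constraint is not enforced. The difficulty is that static damage profiles need not grow with the opening; Wu [19] argued on explicit solutions that the traction law is altered when the band shrinks. For a damage model without gradient term, whose static limit is plasticity, Bonhomme [7] proved that $\Gamma$-convergence and irreversibility do not commute.

In this paper we solve the problem in dimension one for Giacomini's constraint, with free crack positions and no threshold on the openings. The sharp model is recalled in Section 1.1, the regularized one is introduced in Section 1.2, and the results are stated in Section 1.3.

### 1.1. The cohesive fracture energy and its evolutions

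As in [5], the ends of a bar $(0,L)$ undergo displacements $b_0(t)$ and $b_L(t)$. The bar is tied with stiffness $\gamma\ge0$ to a foundation with displacement $w(t)$. We assume that
$$b_0,b_L\in W^{1,1}_{\rm loc}([0,\infty)),\qquad w\in W^{1,1}_{\rm loc}([0,\infty);L^2(0,L)),$$
and that all three vanish at $t=0$. For $u\in BV(0,L)$ we set $u(0^-)=b_0(t)$ and $u(L^+)=b_L(t)$. Thus $Du$ is a measure on $[0,L]$, and jumps $[u]$ at the endpoints are counted. For $\varphi\in H^1(0,L)$ we define the load and its power by
$$\langle \ell(t),\varphi\rangle:=\varphi(L)b_L(t)-\varphi(0)b_0(t)-\int_0^L\varphi'w(t)\,dx,\qquad \mathcal P(t,\varphi):=2\langle\dot\ell(t),\varphi\rangle .$$

Let $g\in C^1([0,\infty))$ with $g(0)=0$. Suppose that $g'$ decreases strictly from $\sigma_c$ to $0$ on $[0,s_f]$ and vanishes afterwards. A crack with opening $s$ and memory $\bar s\in[0,s_f]$, unloading linearly to the origin as in [17], has energy
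$$g(s,\bar s):=\begin{cases}g(s)&\text{if }s\ge\bar s,\\[2pt] g(\bar s)-\dfrac{g'(\bar s)}{2\bar s}\,(\bar s^2-s^2)&\text{if }s<\bar s.\end{cases}$$
For $u\in SBV(0,L)$ and a finitely supported $\bar s:[0,L]\to[0,s_f]$ we set
$$\Phi(t,u,\bar s):=\int_0^L\big(|u'|^2+\gamma|u-w(t)|^2\big)dx+\sum_{x\in[0,L]}g(|[u](x)|,\bar s(x)).$$
A *cohesive evolution with law $g$* is a map $t\mapsto(u(t),\bar s(t))$, with $\bar s(0)=0$ and $u'(t)\in H^1(0,L)$, such that for every $t$:

- (a) $\bar s$ is nondecreasing in time, and $|[u(t)]|\wedge s_f\le\bar s(t)$;
- (b) $u(t)$ minimizes $\Phi(t,\cdot,\bar s(t))$ in $SBV(0,L)$;
- (c) $\Phi(t,u(t),\bar s(t))=\int_0^t\mathcal P(\xi,u'(\xi))\,d\xi$.

### 1.2. Phase-field approximation

Let $u\in H^1(0,L)$ attain the boundary data and let $z\in H^1_0((0,L);[0,1])$ be the damage. We consider
$$F_\varepsilon(t,u,z):=\int_0^L\Big(\frac{|u'|^2}{\kappa_\varepsilon(z)}+\gamma|u-w(t)|^2\Big)dx+D_\varepsilon(z),\qquad D_\varepsilon(z):=\int_0^L\Big(\frac{W(z)}\varepsilon+\varepsilon|z'|^2\Big)dx.$$
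The following conditions are assumed throughout.

- **(A1)** $W\in C([0,1])$ vanishes at $0$ and is positive elsewhere. The function $k\in C([0,1))$ is strictly increasing, with $k(0)=0$ and $\liminf_{z\to1}(1-z)^2k(z)>0$. We set $k(1)=\infty$.
- **(A2)** $q:=W/k$ is strictly decreasing, and $q_0:=q(0^+)$ is finite. We set $q(1)=0$.
- **(A3)** With $P_m:=W-q(m)k$, the map $m\mapsto K_m:=2\int_0^m k\,P_m^{-1/2}$ is a continuous increasing bijection of $(0,1)$ onto $(0,\infty)$. We set $P_1=W$ and $K_1=\infty$.
- **(A4)** $\kappa_\varepsilon\in C([0,1])$ is nondecreasing, $\kappa_\varepsilon(0)\to1$, $\varepsilon\kappa_\varepsilon\to k$ pointwise, and $\kappa_\varepsilon\le1+k/\varepsilon+o(1)$ uniformly.

For instance, (A4) holds if $1/\kappa_\varepsilon$ equals $\min\{1,\varepsilon/k\}+\eta_\varepsilon$ or $(1+k/\varepsilon)^{-1}+\eta_\varepsilon$, with $0<\eta_\varepsilon=o(\varepsilon)$.

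A *phase-field evolution* is a map $t\mapsto(u_\varepsilon(t),z_\varepsilon(t))$, with $z_\varepsilon(0)=0$, such that for every $t$:

- $z_\varepsilon$ is nondecreasing in time at every point;
- $(u_\varepsilon(t),z_\varepsilon(t))$ minimizes $F_\varepsilon(t,\cdot,\cdot)$ among the pairs $(u,z)$ with $z\ge z_\varepsilon(t)$;
- $F_\varepsilon(t,u_\varepsilon(t),z_\varepsilon(t))=\int_0^t\mathcal P(\xi,\sigma_\varepsilon(\xi))\,d\xi$.

Here $\sigma_\varepsilon:=u_\varepsilon'/\kappa_\varepsilon(z_\varepsilon)$ is the *flux*, that is, half of the stress.

At scale $\varepsilon$ a crack is described by a *profile*: a function $z\in H^1_{\rm loc}(\mathbb R;[0,1])$ with $D(z)<\infty$, where
$$D(z):=\int_{\mathbb R}\big(W(z)+|z'|^2\big)dy,\qquad K(z):=\int_{\mathbb R}k(z)\,dy$$
are its dissipation and its compliance. The static law, strength and toughness of the model are
$$g(s):=\inf_z\Big\{\frac{s^2}{K(z)}+D(z)\Big\},\qquad\sigma_c:=2\sqrt{q_0},\qquad G_c:=4\int_0^1\sqrt W,\tag{1.1}$$
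with the convention $0/0=0$. For $m\in(0,1]$, the *optimal profile* $z_m$ is defined by $\int_{z_m(y)}^mP_m^{-1/2}=|y|$ as long as this gives a positive value, and by $z_m(y)=0$ otherwise.

Some results need two further conditions.

- **(A5)** $\limsup_{s\to0}(\sigma_cs-g(s))/s^2=+\infty$.
- **(A6)** The set $\{z_m>0\}$ does not depend on $m\in(0,1]$.

Condition (A5) holds if $g(s)=\sigma_cs-cs^p+o(s^p)$ with $c>0$ and $1<p<2$, which is the assumption made in [5].

**Remark 1.1.** The model of [11], with a residual stiffness added, corresponds to $W(z)=z^2/4$ and $k(z)=f(1-z)^{-2}$. Then $G_c=1$, and (1.1) is the surface density of the $\Gamma$-limit.

Let $f$ satisfy the assumptions $(f1)$–$(f6)$ of [6]. In particular $f\in C^2([0,1))$, $f(0)=0$, and $(1-v)f(v)$ increases strictly to $\sigma_c$; this gives (A1) and (A2). By [6, Propositions 3.3 and 3.7], $m\mapsto\sqrt{q(m)}K_m$ is a continuous increasing bijection onto $(0,s_f)$, with $s_f=\pi/f'(0)$; this gives (A3). Condition (A6) holds because $\int_0^1W^{-1/2}=\infty$, so that $z_m>0$ on $\mathbb R$.

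For the prototype $f(v)=v/(1-v)$ one has $\sigma_c=1$. By [6, Remark 3.4 and Proposition 3.6], $g'$ takes the value $c\in(0,1)$ at the opening
$$\mathsf s(c)=2\arccos c-2c\log\frac{1+\sqrt{1-c^2}}{c}.\tag{1.2}$$
Hence (A5) holds, with $p=5/3$.

### 1.3. Main results

We first describe the limit model. A *crack* is a triple $(x,I,z)$, where $x\in[0,L]$ and $z$ is a profile vanishing outside $I$. Here $I=\mathbb R$, except that for $x\in\{0,L\}$ it may also be an open half-line, which records the boundary condition on the damage.

A *state* $S=(\mu,(x_j,I_j,z_j)_{j\in J})$ consists of a nonnegative measure $\mu$ on $[0,L]$, representing diffuse damage, and of at most countably many cracks, such that
$$\mathcal D(S):=q_0\,\mu([0,L])+\sum_jD(z_j)<\infty.$$
Zero profiles and repeated positions are allowed. We write $\hat S\succeq S$ if $\hat S$ is obtained from $S$ by increasing $\mu$, increasing the profiles, and adding cracks. The compliance of $S$ is the measure
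$$\lambda_S:=\mathcal L^1+\mu+\sum_jK(z_j)\delta_{x_j}.$$
For a measure $\lambda$, let $\Gamma_\lambda$ be the set of points of infinite mass, which we call broken points. Define
$$\mathcal E(t,\lambda):=\min\Big\{\int_{[0,L]\setminus\Gamma_\lambda}\sigma^2d\lambda+\gamma\int_0^L|u-w(t)|^2dx\ :\ u\in BV(0,L),\ Du=\sigma\lambda\text{ outside }\Gamma_\lambda\Big\}$$
and $\mathcal F(t,S):=\mathcal E(t,\lambda_S)+\mathcal D(S)$.

A *profile evolution* is a map $t\mapsto S(t)$, with $x_j$ and $I_j$ independent of time, which is nondecreasing for $\succeq$, has $\mathcal D(S(0))=0$, and satisfies
$$\mathcal F(t,S(t))\le\mathcal F(t,\hat S)\quad\text{for all }\hat S\succeq S(t),\qquad\quad \mathcal F(t,S(t))=\int_0^t\mathcal P(\xi,\sigma(\xi))\,d\xi .\tag{1.3}$$
Here $(u(t),\sigma(t))$ is a minimizer for $\mathcal E(t,\lambda_{S(t)})$. By Lemma 3.1 below, $\sigma(t)$ is unique and belongs to $H^1(0,L)$.

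**Theorem 1.2.** *Phase-field evolutions exist for all small $\varepsilon$. For any family of them there are a subsequence, a profile evolution $S$, and points $x_{\varepsilon,j}\to x_j$ such that for every $t\ge0$:*

1. *$z_\varepsilon(t,x_{\varepsilon,j}+\varepsilon\,\cdot)\to z_j(t)$ locally uniformly, and $\sigma_\varepsilon(t)\to\sigma(t)$ in $H^1(0,L)$;*
2. *$D_\varepsilon(z_\varepsilon(t))\to\mathcal D(S(t))$ and $F_\varepsilon(t,u_\varepsilon(t),z_\varepsilon(t))\to\mathcal F(t,S(t))$;*
3. *$u_\varepsilon(t)\to u(t)$ in $L^2(0,L)$, provided $\gamma>0$ or at most one point is broken.*

In the regime of [5] the limit has only sharp cracks.

**Theorem 1.3.** *Assume (A5) and (A6), and let $S$ be a profile evolution. Then $\mu\equiv0$. At each time only finitely many profiles are nonzero, and their positions are distinct. If $\gamma=0$, at most one is nonzero. For each crack which becomes nonzero, the initial profile $z_j^0:=\inf\{z_j(t):z_j(t)\ne0\}$ is a translate of an optimal profile.*

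In this case $u(t)\in SBV(0,L)$, the last part of Theorem 1.2 always applies, and the crack at $x_j$ has surface energy $[u]^2(x_j)/K(z_j)+D(z_j)$.

The next result shows that Giacomini's theorem fails for the energies of [11]. Consider the traction test $\gamma=0$, $b_0=0$, $b_L(t)=t$. The minimal static energy (one jump suffices, see [9]) and the last elastic time are
$$\Psi(t):=\min_{s\ge0}\Big\{\frac{(t-s)^2}L+g(s)\Big\},\qquad t_L:=\sup\{t:\Psi(t)=t^2/L\}.$$

**Theorem 1.4.** *Assume (A5) and $\int_0^1W^{-1/2}=\infty$. Every profile evolution for the traction test has exactly one crack which becomes nonzero; call its profile $z(t)$. This crack appears at time $t_L$, and its opening increases to infinity. Moreover:*

1. *If $L<4G_c/\sigma_c^2$, then $\mathcal F(t,S(t))>\Psi(t)$ for all $t>t_L$, and $\liminf_{t\to\infty}D(z(t))>G_c$.*
2. *If $\sup_m\sqrt{q(m)}K_m<\infty$ and $L$ is large, then $K(z(t))=\infty$ and $D(z(t))=G_c$ for all $t>t_L$.*

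Both alternatives occur for the prototype of Remark 1.1, the first for every $L<4$. A long and a short bar then have different surface energies at the same current and maximal opening. Therefore *no* surface density depending only on these two quantities describes the limit. This excludes in particular the density of [5].

Finally, Giacomini's theorem can be recovered by changing the phase-field model.

**Theorem 1.5.** *Let $g$ be as in Section 1.1, with $s_f<\infty$ and $g'$ convex. Define $\mathsf s:[0,1]\to[0,s_f]$ by $g'(\mathsf s(c))=\sigma_cc$. Assume that $\mathsf s(c)=(1-c)^{\alpha/2}\tilde{\mathsf s}(c)$, with $\alpha>2$ and $\tilde{\mathsf s}\in C^3((0,1])$ positive.*

*Then there are $W$ and $k$, satisfying (A1)–(A3) and having static law $g$, with the following property. For all loads and all $\kappa_\varepsilon$ satisfying (A4), every family of phase-field evolutions has a subsequence such that, for all $t$,*
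$$u_\varepsilon(t)\to u(t)\text{ in }L^2(0,L),\qquad F_\varepsilon(t,u_\varepsilon(t),z_\varepsilon(t))\to\Phi(t,u(t),\bar s(t)),$$
*where $(u,\bar s)$ is a cohesive evolution with law $g$.*

The theorem applies to $g'(s)=\sigma_c(1-(s/s_f)^{p-1})_+$ for $1<p<2$. It also applies to (1.2), for which $\mathsf s'(c)=-2\log\frac{1+\sqrt{1-c^2}}c$ and $\alpha=3$. Thus two phase-field models with the same static law can have different limit evolutions.

**Remark 1.6.** A weaker constraint, acting only on the local extrema of the phase field, is proposed in [5]; we do not study it. Linear softening ($p=2$) is outside Theorem 1.5, although Theorem 1.2 does not exclude it. We do not claim that profile evolutions are unique.

We now outline the proofs. The starting point is the method used in [6] for critical points: eliminate the displacement through the flux, blow up the damage at scale $\varepsilon$, and recognize the limit profile from its extreme value, by means of a first integral and an Abel-type formula. Along an evolution the damage is not a critical point, so we use the first integral as an identity between energies, valid for every profile. Its remainder measures the distance from optimality.

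Theorem 1.2 combines the blow-up with a decomposition in the spirit of concentration-compactness [15] and with the scheme of [16] for limits of rate-independent systems. For Theorem 1.4, the first integral shows that deeper optimal profiles have thinner tails, so that they cannot follow one another. For Theorem 1.5, we invert the Abel formula, as in [2, 13], but require in addition that all optimal profiles have the same width; this occurs in Wu's model for linear softening [18]. A Gronwall inequality for the remainder then shows that optimality persists in time.

**Structure of the paper.** Section 2 deals with optimal profiles, and Section 3 with the elastic energy and the existence of phase-field evolutions. Theorems 1.2, 1.3, 1.4 and 1.5 are proved in Sections 4, 5, 6 and 7 respectively.

## 2. Analysis of the optimal profiles

Profiles satisfy
$$|z(y)-z(y')|^2\le D(z)|y-y'|.\tag{2.1}$$
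Since $W>0$ in $(0,1]$, they tend to zero at infinity. We shall often use the identity
$$D(z\vee\zeta)+D(z\wedge\zeta)=D(z)+D(\zeta),\tag{2.2}$$
which also holds for $K$ and for $D_\varepsilon$.

Define $\Lambda\in C^1([0,\infty))$ by $\Lambda(0)=0$ and $\Lambda'(K_m)=q(m)$. It is strictly concave, with $\Lambda'(0)=q_0$. Set also $\tau(m):=4\int_0^m\sqrt{P_m}$.

**Lemma 2.1.** *Let $z\ne0$ be a profile and let $m=\max z$.*

1. *We have $D(z)\ge4\int_0^m\sqrt W$. If $m<1$, then $D(z)\ge q(m)K(z)$. If $m=1$, then $k(z)$ is not integrable on either side of a maximum point. Under a bound on $D(z)$, we have $K(z)\to\infty$ as $m\to1$, and $K(z)$ stays away from zero if $m$ does.*
2. *We have $D(z)\ge\Lambda(K(z))$, with equality if and only if $z$ is a translate of $z_m$. Moreover $K(z_m)=K_m$ and $\Lambda(\infty)=G_c$.*

*Proof.* The first two bounds follow from $W+|z'|^2\ge2\sqrt W|z'|$ and from (A2). The rest of (1) follows from (2.1) and (A1).

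We prove (2). Since
$$4\sqrt{(W-ak)_+}=\int_a^{q_0}\frac{2k\,\chi_{\{W>a'k\}}}{\sqrt{W-a'k}}\,da',$$
Tonelli's theorem gives $\tau(m)=\int_{q(m)}^{q_0}(\Lambda')^{-1}(a)\,da$. Hence $\Lambda(\infty)=\tau(1)=G_c$, and for $m<1$
$$\Lambda(K_m)=\tau(m)+q(m)K_m.\tag{2.3}$$
For $m<1$, completing the square gives
$$D(z)-q(m)K(z)=\int_{\mathbb R}\big(|z'|-\sqrt{P_m(z)}\big)^2dy+2\int_{\mathbb R}\sqrt{P_m(z)}\,|z'|\,dy\ \ge\ \tau(m).\tag{2.4}$$
Equality holds exactly when $|z'|=\sqrt{P_m(z)}$ and $z$ is monotone on each side of a maximum point. This means that $z$ is a translate of $z_m$, possibly with a plateau inserted at height $m$.

A change of variables gives $K(z_m)=K_m$. By (2.3) and strict concavity, $\tau(m)+q(m)K(z)\ge\Lambda(K(z))$, with equality only if $K(z)=K_m$; this excludes the plateau. For $m=1$ we use (2.4) without the term $q(m)K(z)$, and the plateau is excluded by $W(1)>0$. ∎

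In particular
$$g(s)=\min_{K\in[0,\infty]}\{s^2/K+\Lambda(K)\}.\tag{2.5}$$

**Lemma 2.2.** *If $\int_0^1W^{-1/2}=\infty$ and $0<m<m'\le1$, no translate of $z_{m'}$ lies above $z_m$.*

*Proof.* The set $\{z_m>a\}$ has length $2\int_a^mP_m^{-1/2}$, which diverges as $a\to0$ because $P_m\le W$. Moreover
$$\frac{P_m(a)}{P_{m'}(a)}\to\frac{q_0-q(m)}{q_0-q(m')}<1\qquad\text{as }a\to0.$$
So for small $a$ the set $\{z_m>a\}$ is longer than $\{z_{m'}>a\}$. ∎

## 3. Preliminary properties of quasi-static evolutions

Let $\mathcal M$ be the class of Borel measures $\lambda\ge\frac12\mathcal L^1$ on $[0,L]$ such that $\Gamma_\lambda$ is finite and $\lambda([0,L]\setminus\Gamma_\lambda)<\infty$. By Lemma 2.1(1), $\lambda_S\in\mathcal M$ for every state $S$.

Let $\Sigma:=H^1(0,L)$ if $\gamma>0$, and let $\Sigma$ be the space of constants if $\gamma=0$. For $\varphi\in\Sigma$ set
$$B_\lambda(\varphi):=\int\varphi^2d\lambda+\frac1\gamma\int_0^L|\varphi'|^2dx,$$
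omitting the last term if $\gamma=0$. This form is finite exactly when $\varphi=0$ on $\Gamma_\lambda$. It is coercive uniformly in $\lambda$, and $\|\varphi\|_\infty^2\le C_0B_\lambda(\varphi)$ with $C_0=C_0(L,\gamma)$.

For $\ell\in\Sigma^*$, let $A_\lambda\ell$ be the unique maximizer of $2\langle\ell,\cdot\rangle-B_\lambda$. The operators $A_\lambda:\Sigma^*\to\Sigma$ are linear, symmetric and uniformly bounded. As quadratic forms, they are nonincreasing in $\lambda$.

**Lemma 3.1.** *For $\lambda\in\mathcal M$,*
$$\mathcal E(t,\lambda)=\max_{\varphi\in\Sigma}\{2\langle\ell(t),\varphi\rangle-B_\lambda(\varphi)\}=\langle\ell(t),A_\lambda\ell(t)\rangle .$$
*Every minimizer has $\sigma=A_\lambda\ell(t)$. If $\gamma>0$, then $u=w(t)+\sigma'/\gamma$. If $\gamma=0$, then $\mathcal E(t,\lambda)=(b_L(t)-b_0(t))^2/\lambda([0,L])$.*

*Proof.* Let $(u,\sigma)$ be admissible and let $B_\lambda(\varphi)<\infty$. Integrate the inequalities
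$$\sigma^2\ge2\varphi\sigma-\varphi^2,\qquad\gamma(u-w)^2\ge2\varphi'(u-w)-|\varphi'|^2/\gamma,$$
the second only if $\gamma>0$, and use $\int\varphi\,dDu=\varphi(L)b_L-\varphi(0)b_0-\int\varphi'u\,dx$. We find that the energy of $(u,\sigma)$ is at least $2\langle\ell(t),\varphi\rangle-B_\lambda(\varphi)$. Equality holds exactly when $\sigma=\varphi$ and $\varphi'=\gamma(u-w)$.

Now take $\varphi=A_\lambda\ell(t)$. If $\gamma>0$, its Euler–Lagrange equation says that $u:=w+\varphi'/\gamma$ satisfies $Du=\varphi\lambda$ outside $\Gamma_\lambda$, so equality is attained. If $\gamma=0$, take $Du=\varphi\lambda$ when $\Gamma_\lambda=\emptyset$. Otherwise $\varphi=0$, and we take a step function jumping at a broken point. ∎

We say that $\lambda_n\to\lambda$ in $\mathcal M$ if both of the following hold:

- $\int\varphi\,d\lambda_n\to\int\varphi\,d\lambda$ for every continuous $\varphi\ge0$ vanishing near $\Gamma_\lambda$;
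- $\lambda_n(U)\to\infty$ for every neighbourhood $U$ of a point of $\Gamma_\lambda$.

Such limits are unique.

**Lemma 3.2.** *If $\lambda_n\to\lambda$ in $\mathcal M$, then $\mathcal E(t,\lambda_n)\to\mathcal E(t,\lambda)$ and $A_{\lambda_n}\ell(t)\to A_\lambda\ell(t)$ in $\Sigma$.*

*Proof.* Write $\sigma_n$ and $\sigma$ for the fluxes. Along a subsequence, $\sigma_n\to\sigma^*$ weakly in $\Sigma$ and uniformly. Since $\int\sigma_n^2d\lambda_n$ is bounded, $\sigma^*=0$ on $\Gamma_\lambda$. Cutting off near $\Gamma_\lambda$ gives $\int(\sigma^*)^2d\lambda\le\liminf\int\sigma_n^2d\lambda_n$. Hence
$$\limsup\mathcal E(t,\lambda_n)\le2\langle\ell(t),\sigma^*\rangle-B_\lambda(\sigma^*)\le\mathcal E(t,\lambda).$$
For the opposite inequality, test with $\operatorname{sign}(\sigma)(|\sigma|-\eta)_+$, which vanishes near $\Gamma_\lambda$, and let $\eta\to0$.

Thus the energies converge and $\sigma^*=\sigma$. Finally, $B_{\lambda_n}(\sigma_n)=\mathcal E(t,\lambda_n)\to B_\lambda(\sigma)$ and both terms of $B$ are lower semicontinuous, so the convergence is strong. ∎

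**Lemma 3.3.** *Let $\lambda(t)\in\mathcal M$ be nondecreasing in $t$. Put $A(t)=A_{\lambda(t)}$, $\sigma(t)=A(t)\ell(t)$, and*
$$\Delta(t',t):=2\int_{t'}^t\big|\langle\dot\ell(\xi),(A(\xi)-A(t))\ell(\xi)\rangle\big|\,d\xi .$$
*Then, for $t'<t$,*
$$\Big|\mathcal E(t,\lambda(t))-\mathcal E(t',\lambda(t))-\int_{t'}^t\mathcal P(\xi,\sigma(\xi))\,d\xi\Big|\le\Delta(t',t).\tag{3.1}$$
*On bounded intervals, $\Delta(t',t)\to0$ as $t-t'\to0$, and $\sum_i\Delta(t_{i-1},t_i)\to0$ as the mesh of a partition tends to zero.*

*Moreover, suppose that $\mathcal D(t)\geq0$ satisfies $\mathcal E(t',\lambda(t'))+\mathcal D(t')\le\mathcal E(t',\lambda(t))+\mathcal D(t)$ for all $t'<t$. Then*
$$\mathcal E(t,\lambda(t))+\mathcal D(t)\ge\int_0^t\mathcal P(\xi,\sigma(\xi))\,d\xi.\tag{3.2}$$

*Proof.* By monotonicity and separability, $A(\cdot)$ is weakly continuous outside a countable set. This gives measurability and, by dominated convergence, the statements on $\Delta$. Inequality (3.1) follows from $\partial_\xi\mathcal E(\xi,\lambda(t))=2\langle\dot\ell(\xi),A(t)\ell(\xi)\rangle$. Under the last assumption, $\mathcal E+\mathcal D$ increases on $[t',t]$ by at least $\int_{t'}^t\mathcal P-\Delta(t',t)$. Summing over finer and finer partitions gives (3.2). ∎

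Minimizing $F_\varepsilon$ in $u$ yields $\mathcal E(t,\kappa_\varepsilon(z)\mathcal L^1)+D_\varepsilon(z)$. The existence of evolutions is now standard; compare [14].

**Proposition 3.4.** *For small $\varepsilon$ a phase-field evolution exists.*

*Proof.* On a time grid of step $1/n$, minimize this reduced energy above the previous damage, starting from $0$. Let $z^n(t)$ be the right-continuous piecewise constant interpolant. Comparison with the previous step bounds its energy at time $t$ by the work of the load up to $t$, which is bounded.

By Helly's theorem, along a subsequence $z^n(t)\to z(t)$ uniformly and weakly in $H^1$ for all $t$. By Lemma 3.2 the upper energy inequality passes to the limit.

Given $\hat z\ge z(t)$, test the minimality of $z^n(t)$ with $z^n(t)\vee\hat z$. By (2.2) the dissipation increases by $D_\varepsilon(\hat z)-D_\varepsilon(z^n(t)\wedge\hat z)$, whose upper limit is at most $D_\varepsilon(\hat z)-D_\varepsilon(z(t))$. So $z(t)$ is minimal, and (3.2) completes the energy balance. ∎

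## 4. Proof of the convergence of the evolutions

*Proof of Theorem 1.2.* Existence is Proposition 3.4. The operators $A_\lambda$ are uniformly bounded, so the energy balance bounds $D_\varepsilon(z_\varepsilon(t))$, uniformly in $\varepsilon$ and locally uniformly in $t$. We extend $z_\varepsilon$ by zero outside $(0,L)$ and set
$$\nu_\varepsilon(t):=\big(\kappa_\varepsilon(z_\varepsilon(t))-\kappa_\varepsilon(0)\big)\mathcal L^1,\qquad\lambda_\varepsilon(t):=\kappa_\varepsilon(0)\mathcal L^1+\nu_\varepsilon(t).$$
Subsequences are not relabeled.

*Step 1: the cracks.* We choose centres $x_{\varepsilon,j}$ in stages $n=2,3,\dots$ At stage $n$, suppose that some subsequence admits points $x_\varepsilon$ with $z_\varepsilon(n,x_\varepsilon)>1/n$ and $|x_\varepsilon-x_{\varepsilon,j}|/\varepsilon\to\infty$ for all the centres already chosen. We then add $x_\varepsilon$ to the list and repeat.

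By (2.1), each centre carries a portion of $D_\varepsilon(z_\varepsilon(n))$ which is bounded below independently of $\varepsilon$ and $j$. Hence the stage ends with a finite index set $J_n$. After a diagonal extraction there are radii $R_n\uparrow\infty$ such that, for each $n$ and small $\varepsilon$,
$$z_\varepsilon(t)\le\frac1n\quad\text{outside }U^n_\varepsilon:=\bigcup_{j\in J_n}(x_{\varepsilon,j}-\varepsilon R_n,\,x_{\varepsilon,j}+\varepsilon R_n),\qquad\text{for }t\le n.\tag{4.1}$$

Let $J=\bigcup_nJ_n$. We may assume that $x_{\varepsilon,j}\to x_j$ and that the endpoints of $\varepsilon^{-1}((0,L)-x_{\varepsilon,j})$ converge in $[-\infty,\infty]$. They define an open interval $I_j$, which is $\mathbb R$ or, only if $x_j\in\{0,L\}$, a half-line.

The functions $z_{\varepsilon,j}(t,y):=z_\varepsilon(t,x_{\varepsilon,j}+\varepsilon y)$ are monotone in $t$ and equicontinuous in $y$. By Helly's theorem they converge, for every $t$, locally uniformly and weakly in $H^1_{\rm loc}$. The limits $z_j(t)$ are profiles, nondecreasing in $t$ and vanishing outside $I_j$.

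*Step 2: the compliance.* If $\zeta_\varepsilon$ converges locally uniformly to a profile $\zeta$, then
$$\int_{-R}^R\varepsilon\big(\kappa_\varepsilon(\zeta_\varepsilon)-\kappa_\varepsilon(0)\big)dy\to\int_{-R}^Rk(\zeta)\,dy.\tag{4.2}$$
Indeed, by monotonicity $\varepsilon\kappa_\varepsilon\to k$ locally uniformly in $[0,1)$. This proves (4.2) if $\zeta<1$ on $[-R,R]$. Otherwise the right-hand side is infinite by Lemma 2.1(1), and Fatou's lemma applies.

For $t\le n$, (4.1), (A2) and (A4) give
$$q(1/n)\,\nu_\varepsilon(t)([0,L]\setminus U_\varepsilon^n)\le\int_{[0,L]\setminus U^n_\varepsilon}\frac{W(z_\varepsilon(t))}\varepsilon\,dx+o(1).\tag{4.3}$$
By Helly's theorem again, the restriction of $\nu_\varepsilon(t)$ to $[0,L]\setminus U^n_\varepsilon$ converges weakly\* to a measure $\mu^n(t)$, for all $n$ and all $t\le n$. These measures increase in $t$ and decrease in $n$. Let $\mu(t):=\lim_n\mu^n(t)$ and $S(t):=(\mu(t),(x_j,I_j,z_j(t))_j)$.

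From (4.3) and lower semicontinuity in each interval of $U^n_\varepsilon$ we obtain, letting $n\to\infty$,
$$\mathcal D(S(t))\le\liminf_{\varepsilon\to0}D_\varepsilon(z_\varepsilon(t)).\tag{4.4}$$
By (4.2), for each $n\ge t$,
$$\lambda_\varepsilon(t)\to\mathcal L^1+\mu^n(t)+\sum_{j\in J_n}\Big(\int_{-R_n}^{R_n}k(z_j(t))\,dy\Big)\delta_{x_j}\qquad\text{in }\mathcal M.\tag{4.5}$$
The right-hand side is therefore independent of $n$. Letting $n\to\infty$, we see that it equals $\lambda_{S(t)}$. By Lemma 3.2, the elastic energies and the fluxes converge.

*Step 3: minimality.* Fix $t$, omit it from the notation of states, and let $\hat S\succeq S$. We first simplify $\hat S$ by three approximations. In each of them the compliance converges in $\mathcal M$, and the upper limit of the dissipation does not exceed that of the state being approximated. By Lemma 3.2 it suffices to treat the simplified states.

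First, approximate $\hat\mu-\mu$ weakly\* by finite sums $\sum_ih_i\delta_{\hat x_i}$ of the same mass. Replace each atom with a new crack carrying the optimal profile of compliance $h_i$; its cost is $\Lambda(h_i)\le q_0h_i$.

Second, modify or add only finitely many cracks. We regard new cracks as having $z_j=0$ and $I_j=\mathbb R$ in $S$.

Third, replace $\hat z_j$ with $z_j\vee\zeta_j$, where $\zeta_j=(\hat z_j-\eta)_+$ has compact support in $I_j$, and let $\eta\downarrow0$. The compliance converges monotonically. Moreover $D(\zeta_j)\to D(\hat z_j)$ by dominated convergence, since $W(\zeta_j)\le q_0k(\hat z_j)\le CW(\hat z_j)$ where $\hat z_j\le1/2$. Then (2.2) and lower semicontinuity give $\limsup D(z_j\vee\zeta_j)\le D(\hat z_j)$.

For each new crack choose centres $x_{\varepsilon,j}\to x_j$ whose distance from the endpoints and from every other centre, divided by $\varepsilon$, diverges. This is possible because the $\sqrt\varepsilon$-neighbourhoods of $\varepsilon^{-1/4}$ points have vanishing total length. By (4.1), the corresponding rescalings $z_{\varepsilon,j}$ tend to zero locally uniformly. For small $\varepsilon$ the function
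$$\hat z_\varepsilon(x):=z_\varepsilon(t,x)\vee\max_j\zeta_j\Big(\frac{x-x_{\varepsilon,j}}\varepsilon\Big)$$
is an admissible competitor, and the rescaled $\zeta_j$ have disjoint supports.

By (4.2) and (4.5), $\kappa_\varepsilon(\hat z_\varepsilon)\mathcal L^1\to\lambda_{\hat S}$ in $\mathcal M$. By (2.2),
$$\begin{aligned}\limsup_{\varepsilon\to0}\big(D_\varepsilon(\hat z_\varepsilon)-D_\varepsilon(z_\varepsilon(t))\big)&=\limsup_{\varepsilon\to0}\sum_j\big(D(\zeta_j)-D(z_{\varepsilon,j}\wedge\zeta_j)\big)\\&\le\sum_j\big(D(\zeta_j)-D(z_j\wedge\zeta_j)\big)=\mathcal D(\hat S)-\mathcal D(S).\end{aligned}$$
The minimality of $z_\varepsilon(t)$ and Lemma 3.2 now give $\mathcal F(t,S)\le\mathcal F(t,\hat S)$.

*Step 4: conclusion.* By dominated convergence and (4.4),
$$\mathcal F(t,S(t))\le\lim_{\varepsilon\to0}F_\varepsilon(t,u_\varepsilon(t),z_\varepsilon(t))=\int_0^t\mathcal P(\xi,\sigma(\xi))\,d\xi.$$
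The opposite inequality follows from Step 3 and (3.2). This proves (1.3) and statement (2).

If $\gamma>0$, statement (3) follows from $u_\varepsilon=w+\sigma_\varepsilon'/\gamma$. If $\gamma=0$, then
$$u_\varepsilon(t,x)=b_0(t)+(b_L(t)-b_0(t))\frac{\lambda_\varepsilon(t)([0,x])}{\lambda_\varepsilon(t)([0,L])},$$
which converges boundedly and almost everywhere to $u(t)$ when at most one point is broken. ∎

## 5. Properties of the limit evolutions

Let $S$ be a profile evolution and write $\lambda(t)=\lambda_{S(t)}$. By (1.3) and (3.1), for $t'<t$,
$$\mathcal F(t',S(t))\le\mathcal F(t',S(t'))+\Delta(t',t)\le\mathcal F(t',\hat S)+\Delta(t',t)\qquad\text{for all }\hat S\succeq S(t').\tag{5.1}$$
In particular
$$\mathcal D(S(t))\le\mathcal D(\hat S)+\Delta(t',t)\qquad\text{if }\hat S\succeq S(t')\text{ and }\lambda_{\hat S}=\lambda(t).\tag{5.2}$$
Thus compliance is produced at the least possible cost, up to errors whose sum vanishes along fine partitions. A related use of the time at which a crack first appears is made in [12].

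*Proof of Theorem 1.3.* We work in a bounded time interval $[0,T]$.

*Step 1: the flux is subcritical.* Fix $t$, $x$, $s>0$ and $K\in(0,\infty)$. For every $\varphi\in\Sigma$,
$$B_{\lambda(t)}(\varphi-\sigma(t))+K\varphi(x)^2\ge\frac{(\varphi(x)-\sigma(t,x))^2}{C_0}+K\varphi(x)^2\ge2s|\sigma(t,x)|-C_0s^2-\frac{s^2}K.$$
By Lemma 3.1, adding $K\delta_x$ to $\lambda(t)$ lowers the elastic energy by at least the last quantity. A new optimal crack with this compliance costs $\Lambda(K)$. Minimality and (2.5) therefore give $2|\sigma(t,x)|\le C_0s+g(s)/s$. By (A5) there is $\bar q<q_0$ such that
$$\sigma(t,x)^2\le\bar q\qquad\text{for all }t,x.\tag{5.3}$$

*Step 2: removing a small compliance.* Fix $q_1\in(\bar q,q_0)$. We claim that there is $h_0>0$ such that
$$\mathcal D(S(t))\le\mathcal D(\hat S)+q_1\nu([0,L])+\Delta(t',t)\tag{5.4}$$
whenever $0<t-t'\le h_0$, $\hat S\succeq S(t')$, and $\lambda_{\hat S}+\nu=\lambda(t)$ for a measure $\nu\ge0$ of mass at most $h_0$.

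Indeed, $\hat\sigma:=A_{\lambda_{\hat S}}\ell(t')$ satisfies $\hat\sigma=A(t)(\ell(t')+\hat\sigma\nu)$. Hence
$$\|\hat\sigma-\sigma(t)\|_\infty\le C\big(\|\ell(t)-\ell(t')\|+\nu([0,L])\big),$$
so $\hat\sigma^2\le q_1$ if $h_0$ is small. Testing with $\hat\sigma$ in Lemma 3.1 gives $\mathcal E(t',\lambda_{\hat S})\le\mathcal E(t',\lambda(t))+\int\hat\sigma^2d\nu$. The claim follows from (5.1).

*Step 3: there is no diffuse damage.* Let $\theta:=h_0/(h_0+\mu(T)([0,L]))$. Apply (5.4) to the state obtained from $S(t)$ by subtracting $\nu=\theta(\mu(t)-\mu(t'))$ from $\mu(t)$. We get
$$(q_0-q_1)\,\theta\,(\mu(t)-\mu(t'))([0,L])\le\Delta(t',t).$$
Summing over fine partitions gives $\mu(T)=0$.

*Step 4: there are no small cracks.* Suppose $K(z_j(t))<\infty$ and put $h:=K(z_j(t))-K(z_j(t'))$. If $h\le h_0$, apply (5.4) with $z_j(t)$ replaced by $z_j(t')$. If $h>h_0$, make the same replacement, add at $x_j$ a new optimal crack of compliance $h$, and apply (5.2). In both cases
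$$D(z_j(t))-D(z_j(t'))\le q_2h+\Delta(t',t),\qquad q_2:=\max\{q_1,\Lambda(h_0)/h_0\}<q_0.$$
Summing over fine partitions gives $D(z_j(t))\le q_2K(z_j(t))$.

By Lemma 2.1(1), every nonzero profile therefore has $\max z_j(t)\ge m_*:=q^{-1}(q_2)>0$; this is also true if $K(z_j(t))=\infty$. Each such profile costs at least $4\int_0^{m_*}\sqrt W$, so there are finitely many.

*Step 5: the initial profile.* Let $T_j:=\{t:z_j(t)=0\}$. For $t'\in T_j$ and $t\notin T_j$, replace $z_j(t)$ with zero and add at $x_j$ an optimal crack of the same compliance. By (5.2),
$$D(z_j(t))\le\Lambda(K(z_j(t)))+\Delta(t',t).\tag{5.5}$$
Let $t'$ and $t$ approach the endpoint of $T_j$, taking $t$ equal to that endpoint if it does not belong to $T_j$. Then $z_j(t)$ decreases uniformly to $z_j^0$, so $\max z_j^0\ge m_*$. Also $K(z_j(t))\to K(z_j^0)$: this is trivial if $\max z_j^0=1$, and follows from dominated convergence otherwise. Hence $D(z_j^0)\le\Lambda(K(z_j^0))$, and $z_j^0$ is a translate of an optimal profile by Lemma 2.1(2).

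*Step 6: cracks are separated.* Suppose that two cracks $i\ne j$ are nonzero at time $T$, and that either $x_i=x_j$ or $\gamma=0$. In the second case $\mathcal E$ depends only on the total mass, so we may compute it as if $x_i=x_j$. Assume $T_i\subset T_j$, and take $t'\in T_j$ and $t\notin T_j$ with $t\leq T$ and $t-t'$ small.

If $K(z_i(t))=\infty$, removing $z_j(t)$ does not change the compliance. Then (5.2) gives $D(z_j(t))\le\Delta(t',t)$, contradicting Step 4.

Otherwise let $\zeta$ be the optimal profile with compliance $K(z_j(t))$, centred at the maximum point of $z_i^0$. By (A6) it vanishes outside $I_i$. Both $\zeta$ and $z_i^0$ are at least $m_*$ at their common centre, so (2.1) gives $K(z_i(t)\wedge\zeta)\ge c>0$, with $c$ independent of $t$. Fix $0<h_1\le\min\{c,h_0\}$ with $\Lambda(h_1)>q_1h_1$.

Slide $\zeta$ to infinity in an unbounded direction of $I_i$. The overlap $K(z_i(t)\wedge\zeta)$ varies continuously and tends to zero, so at some position it equals $h_1$. Now replace $z_j(t)$ with zero and $z_i(t)$ with $z_i(t)\vee\zeta$. By (2.2) and Lemma 2.1(2), the dissipation decreases by at least $\Lambda(h_1)$, and (5.4) applies with $\nu=h_1\delta_{x_j}$. Hence $\Lambda(h_1)-q_1h_1\le\Delta(t',t)$, which is false for small $t-t'$. ∎

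## 6. Proof of the failure of the static law

*Proof of Theorem 1.4.* Condition (A6) holds, since all $z_m$ are positive. By Theorem 1.3 there is at most one nonzero profile $z(t)$. Write $K(t)=K(z(t))$. By Lemma 3.1 and (2.5),
$$\mathcal F(t,S(t))=\frac{t^2}{L+K(t)}+D(z(t)),\qquad\Psi(t)=\min_{K\in[0,\infty]}\Big\{\frac{t^2}{L+K}+\Lambda(K)\Big\}.\tag{6.1}$$
Comparison with a new broken crack gives $t^2/(L+K(t))\le G_c$. So $K(t)\to\infty$, and the opening $tK(t)/(L+K(t))$ increases to infinity.

Let $t_0$ be the time at which the crack appears. It is positive, because the energy is continuous in time and nonzero profiles have a definite cost. The initial profile $z^0$ is a translate of some $z_m$. For $t<t_0$, minimality gives $\mathcal F(t,S(t))=t^2/L=\Psi(t)$. By continuity of the energy and Step 5 of Section 5,
$$\frac{t_0^2}{L+K_m}+\Lambda(K_m)=\frac{t_0^2}L=\Psi(t_0)\le G_c.\tag{6.2}$$
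Since $K_m>0$, it follows that $\Psi(t)<t^2/L$ for $t>t_0$. Thus $t_0=t_L$. If $m<1$, then $K_m$ is an interior minimizer in (6.1), so
$$q(m)=\frac{t_L^2}{(L+K_m)^2}.\tag{6.3}$$

*Case I: short bars.* By (5.3), $t_L^2/L\le q_0L<G_c$. So $m<1$ by (6.2).

Suppose that $\mathcal F(t,S(t))=\Psi(t)$ for some $t>t_L$. By Lemma 2.1(2), $z(t)$ is a translate of an optimal profile, and it lies above $z^0$. By Lemma 2.2 its maximum is again $m$. Then (6.3) also holds with $t$ in place of $t_L$, which is impossible. Since always $\mathcal F(t,S(t))\ge\Psi(t)$, the strict inequality follows.

Suppose next that $\liminf_{t\to\infty}D(z(t))\le G_c$. Then $z^\infty:=\sup_tz(t)$ is a profile with $D(z^\infty)\le G_c$ and $K(z^\infty)=\infty$. By Lemma 2.1(2) it is a translate of $z_1$. It lies above $z^0$, which contradicts Lemma 2.2.

*Case II: long bars.* Let $M:=\sup_{m}\sqrt{q(m)}K_m<\infty$. If $m<1$, then (2.3), (6.2) and (6.3) give
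$$L\,\tau(m)=q(m)K_m^2\le M^2,\qquad L\,q(m)\le t_L^2/L\le G_c .$$
Since $\tau$ increases and $q$ decreases, this forces $L\le\max\{M^2/\tau(1/2),\,G_c/q(1/2)\}$. For larger $L$ we thus have $m=1$. After $t_L$ the flux vanishes and the energy keeps the value $G_c$. ∎

**Remark 6.1.** The failure persists in every dimension. On a cylinder $(0,L)\times\Omega'$, with Dirichlet conditions on the two bases, extend a one-dimensional phase-field evolution as a constant in the transverse variables. By Fubini's theorem this is an evolution for the corresponding energy on the cylinder. In Case I its limit energy eventually exceeds $G_c|\Omega'|$.

## 7. Proof of the approximation of cohesive evolutions

### 7.1. Construction of the model

Let $g$ be as in Theorem 1.5 and let $q_0=\sigma_c^2/4$. For $r\in(0,1)$ put $c=\sqrt{1-r^2}$ and define
$$\mathsf K(r):=\frac{2\,\mathsf s(c)}{\sigma_cc},\qquad N(r):=r\mathsf K'(r)=\frac{2r^2}{\sigma_cc^3}\big(\mathsf s(c)-c\,\mathsf s'(c)\big).$$
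Then $\mathsf K$ increases from $0$ to $\infty$, with $\mathsf K'>0$. For $\rho\in[0,1)$ set
$$\omega(\rho):=\frac1\pi\int_0^{\pi/2}\frac{N(\rho\sin\theta)}{\sin\theta}\,d\theta=\frac\rho\pi\int_0^\rho\frac{\mathsf K'(a)}{\sqrt{\rho^2-a^2}}\,da .$$

**Lemma 7.1.** *The function $\beta(\rho):=\rho\omega'(\rho)/\omega(\rho)$ belongs to $C^1([0,1))$ and satisfies $\beta\ge2$. As $\rho\to1$, $(1-\rho^2)\omega(\rho)\to2s_f/(\pi\sigma_c)$. Moreover*
$$\int_{-\pi/2}^{\pi/2}\omega(r\cos\theta)\,d\theta=2\int_0^r\frac{\omega(a)}{\sqrt{r^2-a^2}}\,da=\mathsf K(r).\tag{7.1}$$

*Proof.* By assumption $N(r)=r^\alpha n(r)$, with $n\in C^2([0,1))$ positive. The function $\omega$ has the same form, so $\beta\in C^1([0,1))$. Since $\mathsf s$ is convex, $\mathsf s-c\,\mathsf s'$ is nonincreasing in $c$. Therefore $N(r)/r^2$ and $\omega(\rho)/\rho^2$ are nondecreasing, which gives $\beta\ge2$.

Convexity also gives $0\le-c\,\mathsf s'(c)\le\mathsf s(0)-\mathsf s(c)$, so $c^3N(r)\to2s_f/\sigma_c$ as $r\to1$. The limit for $\omega$ follows because the measures $(1-\rho^2)(1-\rho^2\sin^2\theta)^{-3/2}d\theta$ concentrate to a unit mass at $\pi/2$.

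Finally, (7.1) is Abel's inversion formula. It follows from Tonelli's theorem and from $\int_a^r\rho\,[(r^2-\rho^2)(\rho^2-a^2)]^{-1/2}d\rho=\pi/2$. ∎

We define the model through a change of variable $z=Z(\rho)$:
$$Z(\rho):=\sqrt{q_0d}\int_0^\rho\sqrt\omega,\qquad k(Z(\rho)):=\frac{\omega(\rho)}d,\qquad W(Z(\rho)):=\frac{q_0(1-\rho^2)\,\omega(\rho)}d,$$
where $d>0$ is fixed by $Z(1)=1$.

Near $\rho=1$, the quantity $(1-Z)^2$ is comparable to $1-\rho$, so (A1) holds by Lemma 7.1. Condition (A2) holds with $q=q_0(1-\rho^2)$. Write a profile as $z(y)=Z(\rho(\theta))$, with $\theta=y/d$. Then
$$D(z)=q_0\int_{\mathbb R}\omega(\rho)\big(|\rho'|^2+1-\rho^2\big)d\theta,\qquad K(z)=\int_{\mathbb R}\omega(\rho)\,d\theta .$$
The optimal profile with $m=Z(r)$ solves $|\rho'|^2=r^2-\rho^2$. It is therefore
$$\rho(\theta)=r\cos\theta\quad\text{for }|\theta|<\pi/2,\qquad\rho(\theta)=0\quad\text{otherwise}.\tag{7.2}$$
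These profiles increase with $r$, and (A6) holds. By (7.1), $K_m=\mathsf K(r)$, which gives (A3).

For $K=\mathsf K(r)$ we have $\Lambda'(K)=q_0c^2$ and $K\sqrt{\Lambda'(K)}=\mathsf s(c)$. Hence
$$\partial_K\big(s^2/K+\Lambda(K)\big)=\big(\mathsf s(c)^2-s^2\big)/K^2 .$$
So for $s>0$ the function in (2.5) decreases up to $K=2s/g'(s)\in(0,\infty]$ and increases afterwards. Its minimum has $s$-derivative $2s/K=g'(s)$ and tends to zero with $s$. The static law of the model is thus the prescribed $g$, and (A5) holds with $p=1+2/\alpha$. The same monotonicity gives
$$g(s,\bar s)=\min_{K\ge\bar K}\{s^2/K+\Lambda(K)\},\qquad\bar K:=2\bar s/g'(\bar s),\tag{7.3}$$
and $\bar K$ is a minimizer exactly when $s\wedge s_f\le\bar s$.

### 7.2. Propagation of optimality

Let $X(z):=D(z)-\Lambda(K(z))\ge0$ be the excess of a profile. The next lemma shows that the compliance of an almost optimal profile can be increased with only a proportional growth of its excess.

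**Lemma 7.2.** *Given $m_*>0$ and $K_*<\infty$, there is $C$ with the following property. Suppose that $\max z\ge m_*$, $K(z)\le K'\le K_*$ and $X(z)e^{CK_*}<1$. Then there is a profile $\hat z\ge z$, with the same zero set as $z$, such that*
$$K(\hat z)=K',\qquad X(\hat z)\le X(z)\,e^{C(K'-K(z))}.$$

*Proof.* Let $\mathcal C$ be the set of profiles with $\max z\ge m_*$, $K(z)\le K_*$ and $X(z)\le1$. For $z\in\mathcal C$ put $r=\max\rho$ and $\bar r=\mathsf K^{-1}(K(z))$. By Lemma 2.1(1), $r$ and $\bar r$ stay in a compact subset of $(0,1)$. Constants below depend only on $\mathcal C$. In the estimates we divide $D$, $\Lambda$ and $X$ by $q_0$.

Write $P=r^2-\rho^2$, and let $\mathfrak n(a)\ge2$ be the number of points where $\rho=a$, for $0<a<r$. By (2.3), (2.4) and the area formula, $X=X_1+X_2+X_3$, where
$$X_1=\int\omega\,\big(|\rho'|-\sqrt P\big)^2d\theta,\qquad X_2=2\int_0^r\omega(a)\sqrt{r^2-a^2}\,(\mathfrak n(a)-2)\,da,$$
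$$X_3=\int_r^{\bar r}(a^2-r^2)\mathsf K'(a)\,da\ge\frac{(r-\bar r)^2}C .$$

Consider the flow $\rho\mapsto e^v\rho$, and denote derivatives in $v$ by dots. Since $\beta$ is bounded on compact subsets of $[0,1)$, we may differentiate under the integral sign:
$$\dot K=\int\beta\omega\,d\theta,\qquad\dot D-(1-r^2)\dot K=\int(\beta+2)\,\omega\,\big(|\rho'|^2+P\big)d\theta-2r^2K.$$
In particular $1/C\le\dot K\le C$. We complete the square in the last integral as before. An integration by parts and (7.1) give
$$4\int_0^r\big(a\omega'(a)+2\omega(a)\big)\sqrt{r^2-a^2}\,da=4r^2\int_0^r\frac{\omega(a)}{\sqrt{r^2-a^2}}\,da=2r^2\mathsf K(r).$$
Therefore
$$\dot D-(1-r^2)\dot K\le C(X_1+X_2)+2r^2\big(\mathsf K(r)-\mathsf K(\bar r)\big).$$
Since $\dot X=\dot D-(1-\bar r^2)\dot K$, a Taylor expansion in $r-\bar r$ yields
$$\dot X\le CX+2r(r-\bar r)\big(N(r)-\dot K\big).\tag{7.4}$$

To estimate the last factor, put $H(a):=(\beta(a)-\beta(r))\omega(a)$. Then $|H(a)|\le C\omega(a)(r^2-a^2)$. Differentiating (7.1) gives
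$$N(r)=\beta(r)\mathsf K(r)+2\int_0^r\frac{H(a)}{\sqrt{r^2-a^2}}\,da .$$
On the other hand, interpreting $H/\sqrt P$ as zero where $\rho=r$,
$$\dot K=\beta(r)\mathsf K(\bar r)+\int\frac{H(\rho)}{\sqrt P}\big(\sqrt P-|\rho'|\big)d\theta+\int_0^r\frac{H(a)}{\sqrt{r^2-a^2}}\,\mathfrak n(a)\,da .$$
Subtracting and using the Cauchy–Schwarz inequality, we get
$$|N(r)-\dot K|\le C\big(|r-\bar r|+\sqrt{KX_1}+X_2\big)\le C\sqrt X.$$
By (7.4), $\dot X\le CX\dot K$ as long as the flow stays in $\mathcal C$.

By Gronwall's lemma and the smallness of $X(z)$, the excess stays strictly below the bound defining $\mathcal C$ while $K\le K_*$. The maximum of $e^v\rho$ grows exponentially, and it is bounded away from $1$ in $\mathcal C$. So the flow leaves $\mathcal C$ in finite time, and it can do so only through $K=K_*$. We stop it when $K=K'$. ∎

**Proposition 7.3.** *For this model, every nonzero profile $z_j(t)$ of a profile evolution is a translate of an optimal profile.*

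*Proof.* Suppose first that $K_*:=K(z_j(t))<\infty$. Take $m_*$ from Step 4 of Section 5 and $C$ from Lemma 7.2. Choose a partition $(t_i)$ of $[0,t]$ so fine that $\Delta_i:=\Delta(t_{i-1},t_i)$ satisfies $e^{2CK_*}\sum_i\Delta_i<1$. Write $X^i$ and $K^i$ for the excess and the compliance of $z_j(t_i)$.

At the first index with $z_j(t_i)\ne0$ we have $X^i\le\Delta_i$, by (5.5). At each later index, apply Lemma 7.2 to $z_j(t_{i-1})$ with $K'=K^i$. Using the resulting $\hat z$ in place of $z_j(t_i)$ in (5.2), we obtain
$$X^i\le X^{i-1}e^{C(K^i-K^{i-1})}+\Delta_i .$$
By induction $X^i\le e^{CK^i}\sum_{l\le i}\Delta_l$, and this bound also ensures the smallness needed at the next step. Refining the partition gives $X(z_j(t))=0$.

Suppose now that $K(z_j(t))=\infty$, and let $i$ be the first index of a partition with $K^i=\infty$. By the first part, $z_j(t_{i-1})$ is zero or optimal. In (5.2) use, respectively, a new broken crack or the profile (7.2) with $r=1$ and the same centre. This gives $D(z_j(t_i))\le G_c+\Delta_i$. At each later index $l$, the competitor $z_j(t_{l-1})$ gives $D(z_j(t_l))\le D(z_j(t_{l-1}))+\Delta_l$. Summing and refining, we find $D(z_j(t))\le G_c$.

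In both cases Lemma 2.1(2) concludes the proof. ∎

*Proof of Theorem 1.5.* Let $S$ be the limit given by Theorem 1.2. By Theorem 1.3 and Proposition 7.3, $S(t)$ consists of finitely many translates of optimal profiles, at distinct points, and $u_\varepsilon(t)\to u(t)$ in $L^2$. Moreover $u'(t)=\sigma(t)\in H^1(0,L)$.

For each nonzero profile define $\bar s(t,x_j)\in(0,s_f]$ by $2\bar s/g'(\bar s)=K(z_j(t))$, and put $\bar s=0$ elsewhere. Then $\bar s$ is nondecreasing in time. Choosing $K=\bar K$ in (7.3) gives
$$\Phi(t,u(t),\bar s(t))\le\mathcal F(t,S(t)).\tag{7.5}$$

Let $\hat u\in SBV(0,L)$ have finite energy. At every jump point of $\hat u$ and at every existing crack, choose a minimizer in (7.3) for the opening $|[\hat u]|$, and place there the optimal profile with that compliance. At existing cracks keep the same centre. By (7.2) this defines a state $\hat S\succeq S(t)$, and
$$\mathcal F(t,S(t))\le\mathcal F(t,\hat S)\le\Phi(t,\hat u,\bar s(t)).$$
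Together with (7.5), this proves (b).

Taking $\hat u=u(t)$ shows that equality holds in (7.5). Hence $\bar K$ is a minimizer in (7.3) at each crack, which gives (a). The same equality turns (1.3) into (c), and Theorem 1.2(2) into the asserted convergence of the energies. ∎
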